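\documentclass[aps,prd]{revtex4}
\usepackage{amsmath}
\def \beq{\begin{equation}}
\def \eeq{\end{equation}}
\def \beqa{\begin{eqnarray}}
\def \eeqa{\end{eqnarray}}
\def \la{\langle}
\def \ra{\rangle}

\begin{document}

\title{The universal phase diagram of QCD at small baryon and isospin chemical potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the phase diagram of two-flavour QCD in $T$, $\mu_B$ and $\mu_I$ for
small, unequal quark masses, assuming an O(4) chiral transition and generic
couplings. Charged pions condense across a critical surface for any ratio of
the masses. We show that $\mu_I^2$ generates a relevant scaling field which is
missing from the standard scaling ansatz, and fix its sign at $\mu_B=0$ by an
exact inequality. In consequence, the condensation threshold at $T_c$ scales as
$m^{0.366}$, the transition temperature of massless QCD rises as
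$|\mu_I|^{1.473}$, and the fourth cumulant of electric charge, usually taken to
stay finite, diverges as $m^{-0.253}$. We compute the universal critical
surface to first order in $\epsilon=4-d$. Near a chiral tricritical point we
solve in closed form for its junction with the first order surface. If the new
scaling field keeps its sign there, the QCD critical point disappears at
$\mu_I\sim m^{2/5}$, and three phases coexist only between two values of
$\mu_I$ whose ratio tends to $(9/8)^{3/5}$.
\end{abstract}
\maketitle

\section{Introduction}

At given quark masses, the equilibrium states of two-flavour QCD are labelled by
the temperature, $T$, and the baryon and isospin chemical potentials, $\mu_B$
and $\mu_I$. The sign problem prevents direct lattice computation in most of
this space. However, the up and down quarks are light, so the phase diagram can
be expanded about the massless theory, where symmetry and universality give
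control \cite{pw,tcp}. We carry out this expansion with all three variables
present. We write $\mu_{u,d}=\mu_B/3\pm\mu_I/2$, $m=(m_u+m_d)/2$ and
$\Delta m=m_d-m_u$, and neglect electromagnetism.

Gupta \cite{gupta} used the Gibbs phase rule to argue that the phase diagram at
$\Delta m\ne0$ has a unique topology. In that proposal pions condense across a
first order surface. This meets the first order chiral surface along a triple
line, both ends of which are tricritical. The argument gives no equations for
these loci, and we shall find a different topology.

Most other work has been at $\Delta m=0$. Son and Stephanov \cite{ss} showed
that pions condense continuously at $\mu_I=m_\pi$ when $T=0$. Lattice
computations at $\mu_B=0$ indicate an O(2) transition at finite temperature
\cite{bes}. Results at lighter masses suggest that the chiral transition is a
multicritical point in the $T$-$\mu_I$ plane \cite{light}. The approach to this
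point has been described in mean field theory \cite{qm}, and the possible fixed
points at finite $\mu_I$ were examined in \cite{slw}. Closest to our treatment
of finite $\mu_B$ is the work of Abuki \cite{abuki}. From a Landau potential
with quark-loop coefficients he found new triple and tricritical points, and
found numerically that the QCD critical point disappears at
$\mu_I\propto m^{1/5}$.

Beyond mean field theory, the standard ansatz lets all chemical potentials enter
the singular pressure through the reduced temperature alone. It implies that
the fourth cumulants of conserved charges stay finite at the chiral transition,
and that divergences begin at sixth order. This conclusion has been applied to
electric charge as well as to baryon number \cite{fkrs,schmidt,sarkar}.

We show here that the ansatz fails for isospin and electric charge. A chemical
potential $\mu_I$ singles out a plane in the space of the O(4) order parameter.
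It therefore couples to an operator which is more relevant than the energy
density. The mechanism is known for antiferromagnets in a uniform field
\cite{fn}. The operator also appears in mean field treatments of QCD
\cite{abuki,qm}, but there it has the same dimension as the energy density. We
fix the sign of its coupling in QCD and derive the resulting phase boundary and
cumulants, including the effect of $\Delta m$.

The next section states our assumptions and explains how an exact symmetry
modifies the phase rule. Section \ref{sc.two} contains the results for two
flavours, and Section \ref{sc.three} adds the strange quark. The last section
collects the results and their limitations.

\section{The phase rule and scaling}\label{sc.rule}

The Gibbs phase rule gives critical points codimension two and tricritical
points codimension three. This counting supposes that the field conjugate to
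the order parameter is among the coordinates of the phase diagram. For the
charged pion condensate, $\Pi$, it is not. Up and down quark numbers are
separately conserved for all masses and chemical potentials, so the U(1)
generated by $I_3$ is exact even when $\Delta m\ne0$. The effective potential
has the form $A|\Pi|^2+B|\Pi|^4+\cdots$ throughout the five dimensional phase
diagram. Critical points, $A=0$ with $B>0$, then have codimension one, and
tricritical points, $A=B=0$, have codimension two. Critical surfaces are thus
generic, and the step in \cite{gupta} which excludes them does not hold.

Finding the actual topology needs dynamical input. We assume the following.
\begin{enumerate}
\item[A1.] In the massless theory at $\mu_I=0$, the homogeneous chirally broken
phase is bounded by a line $T_c(\mu_B)$ of O(4) critical points, near which the
usual renormalization group (RG) description applies.
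\item[A2.] The coupling $\kappa$ of eq.\ (\ref{fields}), which is allowed by
every symmetry, does not vanish by accident.
\item[A3.] The O(4) line ends at an ordinary tricritical point. This is used
only in Section \ref{sc.physical}.
\end{enumerate}
A1 and A3 are the conventional picture \cite{pw,tcp}, also adopted in
\cite{gupta}. Neither has been proved; alternatives are discussed in \cite{ccp}.

The order parameter is $\phi=(\sigma,\pi_1,\pi_2,\pi_3)$, and we write
$\pi_\perp^2=\pi_1^2+\pi_2^2$. The relevant operators at the three dimensional
O(4) fixed point are the singlet $\phi^2$ and the symmetric traceless tensors of
rank one to four. In this order, their RG eigenvalues are \cite{hv,has}
\beq
   y_t=1.337,\quad y_h=2.482,\quad y_g=1.8145(5),\quad y_3=1.02,\quad y_4=0.13.
\label{eigen}\eeq
The inequalities $y_g>y_t$ and $2y_g>3$ are responsible for the new
singularities found below.

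\section{Two flavours}\label{sc.two}

We denote the pressure by $P$ and the chiral condensate by
$\Sigma=\partial P/\partial m$. A source $\lambda$ for $\pi_1$, normalized so
that $(m,\lambda)$ rotates like $(\sigma,\pi_1)$, defines
$\Pi=\partial P/\partial\lambda$. At $\mu_I=\Delta m=0$, let $\chi_V$ be
$\partial^2P/\partial\mu_I^2$ with sources $(m,0)$, and let $\chi_A$ be the same
derivative with sources $(0,m)$. A chiral rotation shows that $\chi_A$ is the
axial isospin susceptibility of QCD with mass $m$. We set
$\delta\chi=\chi_A-\chi_V$. The limit $m\to0$ is always taken at fixed
$\Delta m/m$.

\subsection{Alignment of the condensate}\label{sc.align}

Take $\Delta m=0$, real $\mu_I$, and zero or imaginary $\mu_B$. Let $D$ be the
massless Dirac operator of the up quark in a fixed gauge field. It anticommutes
with $\gamma_5$, and the down quark operator is $\gamma_5D^\dagger\gamma_5$. As
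usual for QCD inequalities \cite{witten}, we use a regulator which preserves
these properties. Staggered quarks are an example, with $\gamma_5$ replaced by
the site parity and the determinant raised to a positive power.

The two-flavour determinant is
\beq
   \det\left[(D+m)^\dagger(D+m)+\lambda^2\right]
      =\det\left[G+m(D+D^\dagger)\right],\qquad G=D^\dagger D+M^2,
\eeq
where $M^2=m^2+\lambda^2$. Since $G$ is positive and commutes with $\gamma_5$,
the Hermitian matrix $G^{-1/2}(D+D^\dagger)G^{-1/2}$ anticommutes with
$\gamma_5$. Its non-zero eigenvalues come in pairs $\pm\eta_j$, which depend on
the sources only through $M$. The determinant is therefore
\beq
   \det G\;\prod_j\left(1-m^2\eta_j^2\right).
\eeq
Each factor is non-negative for $|m|\le M$, because
$(D+m)^\dagger(D+m)+\lambda^2$ is a non-negative matrix. Hence, at fixed $M$,
the determinant does not increase with $m^2$. The gauge measure is positive, so
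\beq
   P(m=M\cos\alpha,\lambda=M\sin\alpha)\quad\mbox{is non-decreasing for}\quad
   0\le\alpha\le\pi/2.
\label{mono}\eeq

At $\mu_I=0$ one has $D+D^\dagger=0$, and $P$ is independent of $\alpha$. Also,
$P$ is even in $\mu_I$. Comparing the two ends of the interval at order
$\mu_I^2$ gives
\beq
   \delta\chi\ge0,
\label{dchi}\eeq
a static thermal counterpart of Witten's inequality between vector and axial
correlators \cite{witten}. Comparing instead the slopes at $M\to0^+$, in infinite
volume, gives $\Sigma\le\Pi$. Thus, at every $T$ and $\mu_I$, the massless theory
can have a chiral condensate only if it supports a charged pion condensate at
least as large.

\subsection{Below the chiral transition}\label{sc.below}

Fix $T$ and real $\mu_B$ inside the broken phase. The only soft static field is
the unit vector $n=\phi/|\phi|$. We count $m\sim\Delta m\sim\mu_I^2\sim\nabla^2$,
as in \cite{ss,ss2}. The chemical potential is the component $\mu_{12}$ of an
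antisymmetric tensor $\mu_{ab}$. No invariant is linear in it, since
$n_a\mu_{ab}n_b=0$. At second order the only dependence on $n$ is through
$(\mu_{ab}n_b)^2=\mu_I^2n_\perp^2$. Parity forbids the term $\Delta m\,n_3$. With
$n_\sigma=\cos\alpha$ and $n_\perp=\sin\alpha$, the leading potential is
\beq
   U=-m\Sigma\cos\alpha-\tfrac12\mu_I^2\left(\chi_V+\delta\chi\sin^2\alpha\right).
\eeq
The coefficients are fixed by the definitions of $\Sigma$, $\chi_V$ and $\chi_A$.

If $\delta\chi>0$, the minimum is at $\alpha=0$ for $|\mu_I|\le\mu_c$, and at
$\cos\alpha=\mu_c^2/\mu_I^2$ beyond, where
\beq
   \mu_c^2=\frac{m\Sigma}{\chi_A-\chi_V}\left[1+O(\sqrt m)\right].
\label{flop}\eeq
The error is the loop expansion parameter of the static theory, which is
proportional to the pion screening mass. At $T=\mu_B=0$ one has $\chi_V=0$ and
$\chi_A=f_\pi^2$, and recovers $\mu_c=m_\pi$. Equation (\ref{flop}) is the
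analogue of N\'eel's formula for the spin-flop field \cite{neel}. If
$\delta\chi<0$, which eq.\ (\ref{dchi}) excludes at $\mu_B=0$, there is no
condensation at this order.

At threshold, $U={\rm const}+m\Sigma\alpha^4/8+\cdots$. The critical modes form a
weakly coupled O(2) theory with positive quartic coupling, so the transition is
continuous. For small $m$ this holds for every $\Delta m/m$, and rules out the
first order surface of \cite{gupta} in this region. The expansion fails near
$T_c$, where both $\Sigma$ and $\delta\chi$ vanish.

\subsection{Scaling fields with and without isospin symmetry}\label{sc.fields}

Near the O(4) line we write the perturbation of the fixed point Hamiltonian as
\beq
   \int d^3x\left[\frac t4\phi^2-\frac g4W-h\sigma\right],\qquad
   W=\pi_\perp^2-\sigma^2-\pi_3^2.
\label{pert}\eeq
The couplings are analytic in the parameters of QCD and covariant under
$SU_L(2)\times SU_R(2)$. The mass matrix transforms as $(\frac12,\frac12)$, the
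chemical potential $\mu_{ab}$ as $(1,0)+(0,1)$, and the tensor of rank $l$ as
$(\frac l2,\frac l2)$. In particular $W$ belongs to $(1,1)$, which occurs in the
square of $\mu_{ab}$. Charge conjugation reverses $\mu_B$ and $\mu_I$, and the
exchange $u\leftrightarrow d$ reverses $\Delta m$ and $\mu_I$. The leading terms
are therefore
\beq
   t=t_0\left[T-T_c(\mu_B)\right]+t_1\mu_I^2,\qquad
   g=\kappa\mu_I^2,\qquad
   h=h_0\left[m+h_1\,\Delta m\,\mu_B\mu_I\right],
\label{fields}\eeq
with $t_0,h_0>0$ and all coefficients even in $\mu_B$. The standard ansatz amounts
to setting $\kappa=0$.

In the scaling limit the correlation length $\xi$ diverges with
$t\sim\xi^{-y_t}$, $\mu_I^2\sim\xi^{-y_g}$ and $m\sim\xi^{-y_h}$. We must check
that the other relevant operators drop out. Any tensor of rank two, including
$\sigma^2-\pi_3^2$, can get a coefficient quadratic in the masses. Its scaled
size is $m^2\xi^{y_g}\sim m^{1.27}$. The rank three coupling starts at order
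$m\mu_I^2$, with scaled size $m\mu_I^2\xi^{y_3}\sim m^{1.32}$. The rank four
coupling starts at order $\mu_I^4$, with scaled size
$\mu_I^4\xi^{y_4}\sim m^{1.41}$. All three vanish, and the singular pressure is
\beq
   P_s=Th^{3/y_h}F(z,\zeta),\qquad z=\frac t{h^{y_t/y_h}},\qquad
   \zeta=\frac{\kappa\mu_I^2}{h^{y_g/y_h}},
\label{scaling}\eeq
with a universal function $F$.

The term $t_1\mu_I^2$, which is the one kept in the standard ansatz, shifts $z$
only by an amount of order $m^{(y_g-y_t)/y_h}=m^{0.19}$. It is a correction to
scaling. The leading effect of $\Delta m$ is the term with $h_1$, which changes
$h$ by a relative amount of order $m^{0.37}$. This makes the diagram slightly
asymmetric under $\mu_I\to-\mu_I$ when $\mu_B\ne0$, and leaves the scaling limit
unchanged.

The sign of $\kappa$ follows from Section \ref{sc.align}. At $g=0$ and $h>0$, let
$\tau=\la\sigma^2-\pi_3^2\ra>0$ be the excess of the mean square field along the
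source over that in a transverse direction. Then $\la W\ra=-\tau$. If the source
is turned towards $\pi_1$, then $\la W\ra=+\tau$, while singlet expectation values
are unchanged. Since $\partial P_s/\partial g=T\la W\ra/4$, the leading term of
$\delta\chi$ is
\beq
   \delta\chi=\kappa T\tau.
\label{kappa}\eeq
Equation (\ref{dchi}) now gives $\kappa\ge0$ at $\mu_B=0$. By A2 it is positive,
and by continuity it stays positive on an interval of real $\mu_B$. The next two
subsections refer to this interval.

\subsection{The critical surface near the O(4) line}

\subsubsection{The boundary has a single sheet}\label{sc.sheet}

Since $F$ is universal, its qualitative properties can be established in any
model of the universality class. Take unit spins on a finite cubic lattice, with
weight
\beq
   \exp\Big[J\sum_{\la ij\ra}\phi_i\cdot\phi_j
      +\sum_i\big(h\sigma_i+\lambda\pi_{1i}+\tfrac14gW_i\big)\Big],
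   \qquad J,h,\lambda\ge0.
\eeq
We need correlation inequalities of the kind found by Dunlop and by Kunz, Pfister
and Vuillermot \cite{dunlop}, and include the short derivation. A semicolon
denotes a connected correlation.

Write $\pi_1+i\pi_2=\sqrt q\,e^{i\vartheta}$ and
$\sigma+i\pi_3=\sqrt{1-q}\,e^{i\vartheta'}$, so that $W=2q-1$. The measure on the
sphere is $dq\,d\vartheta\,d\vartheta'$. At fixed $\{q_i\}$ the angles form two
independent XY ferromagnets, with partition functions $Z$ and $Z'$ and spin
lengths $\ell_i=\sqrt{q_i}$ and $\ell'_i=\sqrt{1-q_i}$. Ginibre's inequalities
\cite{ginibre} state that, in such a ferromagnet, cosines of integer combinations
of the angles have non-negative means and covariances. It follows that
$\partial^2\ln Z/\partial\ell_i\partial\ell_j\ge0$ for $i\ne j$, and that
$\ell_i\la\cos\vartheta_i\ra$ is non-decreasing in every $\ell_j$. The same holds
for the primed system.

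Every $\ell_i$ increases with $q_i$ and every $\ell'_i$ decreases, so
$\partial^2\ln(ZZ')/\partial q_i\partial q_j\ge0$ for $i\ne j$. By the FKG theorem
\cite{fkg}, increasing functions of the $q_i$ then have non-negative covariance.
At fixed $\{q_i\}$, the variables $\pi_{1i}$ and $\sigma_j$ are independent. The
mean of the first increases with the $q_i$ and that of the second decreases.
Hence
\beq
   \la\pi_{1i};W_j\ra\ge0,\quad\la\pi_{1i};\sigma_j\ra\le0,\quad
   \la\sigma_i;W_j\ra\le0,\quad\la W_i;W_j\ra\ge0.
\label{ineq}\eeq

By the first two inequalities, $\la\pi_1\ra$ is non-decreasing in $g$ and
non-increasing in $h$. This survives the infinite volume limit, the limit
$\lambda\to0^+$ and the scaling limit. The condensed region therefore has the
form $\zeta>X(z)$, with a single boundary
\beq
   \kappa\mu_c^2=h^{y_g/y_h}X(z).
\label{surface}\eeq
Within the scaling region, a condensate cannot be destroyed by raising $|\mu_I|$
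or by lowering $m$.

\subsubsection{The universal shape}\label{sc.shape}

We compute $X$ in $d=4-\epsilon$. Add $\frac12(\nabla\phi)^2+\frac u4(\phi^2)^2$
to the density in eq.\ (\ref{pert}), and approach the boundary from the
uncondensed side. Let $s=\la\sigma\ra$ and $w=2us^2$. On the boundary the tree
level squared masses are $0$ for $\pi_{1,2}$, $g$ for $\pi_3$, and $g+w$ for
$\sigma$. In suitable units of the renormalization scale, the subtracted tadpole
with squared mass $v$ is $I(v)=v\ln v/16\pi^2$. At the fixed point,
$\bar u\equiv u/16\pi^2=\epsilon/24$.

At one loop, the equation of state and the vanishing of the inverse $\pi_1$
propagator at zero momentum read
\beqa
   \frac hs&=&\frac{t+g+w}2+u\left[I(g)+3I(g+w)\right],\\
   0&=&\frac{t-g+w}2+u\left[I(g)+I(g+w)\right]+\frac{2uw}{g+w}\,I(g+w).
\eeqa
The last term is the $\sigma$-$\pi_1$ bubble, whose vertices are $2us$.
Rearranging,
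\beqa
   t&=&g-w-2\bar u\left[g\ln g+(g+3w)\ln(g+w)\right],\\
   h&=&sg\left[1+2\bar u\ln(g+w)\right].
\eeqa
As a check, at $w=0$ the logarithms exponentiate to $t=g^{1-\epsilon/6}$, and at
$g=0$ to $-t=w^{1+\epsilon/4}$. These agree with the known values
$y_t=2-\epsilon/2$, $y_g=2-\epsilon/6$ and $y_h=3-\epsilon/2$.

Now choose the scale so that $g+w=1$, and put $g=\theta$. Restoring an arbitrary
scale factor $\Lambda$ gives the whole surface, up to terms of order $\epsilon^2$:
\beq
   g=\Lambda^{y_g}\,\theta,\qquad
   t=\Lambda^{y_t}\left[2\theta-1-\frac\epsilon{12}\,\theta\ln\theta\right],\qquad
   \sqrt{2u}\,h=\Lambda^{y_h}\,\theta\sqrt{1-\theta},\qquad 0<\theta\le1.
\label{param}\eeq
As $\theta$ runs from 0 to 1, $z$ runs from $-\infty$ to $+\infty$ and $X$ from 0
to $\infty$.

The transition is continuous along this surface. For $h>0$ the tree potential, at
$\pi_3=0$, is strictly convex in the variables $\sigma^2$ and $\pi_\perp^2$, so
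there is no competing minimum. Eliminating the massive $\sigma$ leaves the
charged pions with the quartic coupling $u[1-w/(g+w)]=u\theta$. This is positive
and of order $\epsilon$, and flows to the O(2) fixed point. The limit $\theta\to0$
joins on to Section \ref{sc.below}, where we found the same result directly in
three dimensions.

The three dimensional exponents of eq.\ (\ref{eigen}) now give the limiting forms
of the surface:
\beqa
   \mu_c^2&\propto&m\,(T_c-T)^{(y_g-y_h)/y_t}=m\,(T_c-T)^{-0.50}
      \qquad(z\to-\infty),\\
   \mu_c&\propto&m^{y_g/2y_h}=m^{0.366}\qquad(T=T_c),\label{attc}\\
   T-T_c&\propto&+|\mu_I|^{2y_t/y_g}=|\mu_I|^{1.473}\qquad(m=0).\label{cusp}
\eeqa
The first is eq.\ (\ref{flop}) with $\Sigma\propto|t|^{(3-y_h)/y_t}$ and
$\tau\propto|t|^{(3-y_g)/y_t}$. The last shows that the transition temperature of
massless QCD increases with $|\mu_I|$ and has no Taylor expansion in $\mu_I^2$.

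These laws can be checked in a four dimensional theory with a true chemical
potential, the O($N$) sigma model at large $N$ \cite{largen}. All fields have a
common mass there, which equals $\mu_c$ at threshold. Then $s=h/\mu_c^2$, and the
constraint on $\la\phi^2\ra$ for small $\mu_c$ is
\beq
   \frac{h^2}{N\mu_c^4}+\frac{T^2}{12}-\frac{T\mu_c}{4\pi}=\frac{T_c^2}{12}.
\eeq
This gives $\mu_c\propto h^{2/5}$ at $T_c$, and $T-T_c=3\mu_c/2\pi$ at $h=0$.
These are eqs.\ (\ref{attc}) and (\ref{cusp}) with the large $N$ values $y_t=1$,
$y_g=2$ and $y_h=5/2$.

\subsubsection{The threshold from quantities at $\mu_I=0$}

By eq.\ (\ref{kappa}) and $m\Sigma=Ths$, all non-universal constants cancel in
the relation
\beq
   \mu_c^2=R(z)\,\frac{m\Sigma}{\chi_A-\chi_V},\qquad R=\frac{g\,\tau}{hs}.
\label{ratio}\eeq
Here $g$ is taken on the surface, while $s$ and $\tau$ are now taken at $g=0$ with
the same $t$ and $h$. The function $R$ is universal, and eq.\ (\ref{flop}) says
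that $R(-\infty)=1$.

At $t=0$ and $\Lambda=1$, eq.\ (\ref{param}) gives $\theta=(1-\bar u\ln2)/2$. Hence
$g^3/uh^2=2\theta/(1-\theta)=2(1-2\bar u\ln2)$, and $uh^2=1/16+O(\epsilon)$. At
$t=g=0$ there are three modes of squared mass $v=us^2$ and one of squared mass
$3v$, so
\beqa
   h/s&=&v+3u\left[I(v)+I(3v)\right]=v\left[1+\bar u(9\ln3+12\ln v)\right],\\
   \tau&=&s^2+I(3v)-I(v)=s^2\left[1+\bar u(3\ln3+2\ln v)\right].
\eeqa
Therefore $(\tau/s)^3=(h/u)(1-6\bar u\ln v)$, where $v^3=uh^2=1/16$ to the accuracy
needed. Then $R^3=(g^3/uh^2)(1+8\bar u\ln2)=2(1+6\bar u\ln2)$, or
\beq
   R(0)=2^{1/3}\left[1+\frac{\ln2}{12}\,\epsilon+O(\epsilon^2)\right].
\eeq
At $\epsilon=1$ the one loop correction is 6\%, and $R(0)\approx1.33$.

\subsection{Isospin fluctuations}\label{sc.fluct}

The new scaling field is visible in derivatives at $\mu_I=\mu_B=0$. At fixed $z$,
eq.\ (\ref{kappa}) gives
\beq
   \chi_A-\chi_V\propto m^{(3-y_g)/y_h}=m^{0.478}.
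\label{dchiscale}\eeq
The most singular part of the fourth cumulant is
\beq
   \chi_4^I\equiv\frac{\partial^4P}{\partial\mu_I^4}
   \simeq12\kappa^2\frac{\partial^2P_s}{\partial g^2}
   =\frac34\kappa^2T\int d^3x\,\la W(x);W(0)\ra.
\eeq
By eq.\ (\ref{ineq}) the integrand is non-negative. For $|x|\ll\xi$ it behaves as
$|x|^{-2(3-y_g)}$, and $2(3-y_g)=2.37<3$. The integral therefore grows as
$\xi^{2y_g-3}$ with a strictly positive amplitude:
\beq
   \chi_4^I\propto m^{-0.253}\quad(\mbox{fixed }z),\qquad
   \chi_4^I\propto(T-T_c)^{-0.471}\quad(m=0,\ T>T_c).
\label{chi4}\eeq
With $\kappa=0$ the singular part would instead vanish, as
$m^{(3-2y_t)/y_h}=m^{0.13}$.

The curvature of the lines of constant $\Sigma$ is
$K_I=T\,\partial_{\mu_I}^2\Sigma/(2\,\partial_T\Sigma)$. Since $\la W\ra=-\tau$,
the leading singular part of $\chi_V$ is $-\delta\chi/2$. Differentiating with
respect to $m$ at $T_c$ gives $\partial^2_{\mu_I}\Sigma\simeq-0.239\,\delta\chi/m$.
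Also $\partial_T\Sigma\propto-m^{(3-y_t)/y_h-1}$. Hence
\beq
   K_I\propto+m^{-(y_g-y_t)/y_h}=m^{-0.19},
\eeq
whereas the corresponding curvature in $\mu_B$ has a finite limit. At $m\ne0$
these lines bend towards lower $T$, although the phase boundary at $m=0$ bends
towards higher $T$. The limits $m\to0$ and $\mu_I\to0$ do not commute.

\subsection{The physical phase diagram}\label{sc.physical}

For small $m$ the QCD critical point lies near the tricritical point of A3. It
remains to find how the surface of pion condensation meets the first order
surface there.

A tricritical point in three dimensions is governed by the Gaussian fixed point,
with a sextic coupling which runs to zero as $c\propto1/\ln\xi$ \cite{wr}. The
scaling limit has $\mu_I\sim\xi^{-1}$ and $m\sim\xi^{-5/2}$. The symmetry analysis
of Section \ref{sc.fields} gives the potential
\beq
   V=\frac a2\phi^2+\frac b4(\phi^2)^2+\frac c6(\phi^2)^3
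      -\frac g2\pi_\perp^2-h\sigma,\qquad g=\kappa\mu_I^2,\quad h=h_0m.
\label{landau}\eeq
At fixed $\mu_I$, the running couplings $a$ and $b$ are local coordinates in the
$T$-$\mu_B$ plane. The largest omitted terms are $\mu_I^2$ times quartic operators,
$m\sigma\phi^2$ and $\Delta m\,\mu_B\mu_I\sigma$. Each is smaller by
$\xi^{-1}\sim m^{2/5}$, up to logarithms. Loop corrections to the phase boundaries
are of relative order $\sqrt c$. Minimizing $V$ therefore gives the boundaries
exactly as $m\to0$.

Our inequality does not fix the sign of $\kappa$ at large real $\mu_B$. If
$\kappa<0$ at the tricritical point, the minimum always has $\pi_\perp=0$, and the
line of Ising critical points crosses the scaling region undisturbed. We now solve
the case $\kappa>0$. The potential of \cite{abuki} is the intermediate case. Its
anisotropy is proportional to $b$, and so vanishes at the tricritical point. That
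is a property of the quark-loop approximation, in which the gradient term vanishes
there too \cite{nickel}. No symmetry enforces it.

At fixed $r=|\phi|$, the minimum has $\pi_3=0$ and $\sigma=\min(r,h/g)$. Measure
$r$ in units of $h/g$ and $V$ in units of $c(h/g)^6$, rescaling $a$ and $b$
accordingly. With $\rho=r^2$,
\beq
   2V=a\rho+\Phi(\rho),\qquad
   \Phi=\frac b2\rho^2+\frac13\rho^3-\gamma\times
   \begin{cases}2\sqrt\rho,&\rho\le1,\\1+\rho,&\rho\ge1,\end{cases}
   \qquad\gamma=\frac{g^5}{ch^4}.
\eeq
Pions are condensed when $\rho>1$, with $\pi_\perp^2=\rho-1$. The function $\Phi$
has a continuous slope, and $\Phi''=b+S(\rho)$, where
\beq
   S=2\rho+\tfrac12\gamma\rho^{-3/2}\quad(\rho<1),\qquad S=2\rho\quad(\rho>1).
\eeq
For $\gamma<8/3$, $S$ has a local minimum at $\rho_E=(3\gamma/8)^{2/5}$, with
$S=10\rho_E/3$. Its only other local minimum is at $\rho=1^+$, with $S=2$.

Call $\rho$ stable if it minimizes $V$ for some $a$, that is, if $\Phi$ touches its
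convex envelope there. First order transitions correspond to gaps in the stable
set. Each gap contains an interval on which $\Phi''<0$, so there are at most two
gaps, and there are none for $b\ge0$. Raising $b$ adds a convex function to $\Phi$,
so stable points remain stable and gaps only shrink. A gap can close only at a
local minimum of $S$, with $b=-S$. There are thus two candidate end points for a
first order line. Each is realized if it is a global minimum of $V$.

The first candidate, $C$, has $\rho=1$, $b=-2$ and $a=1+\gamma$. There
\beq
   V(r)-V(1)=\begin{cases}\pi_\perp^6/6,&r\ge1,\\
      (1-r)^2\left[3\gamma-(1-r)(1+r)^3\right]/6,&r\le1.\end{cases}
\eeq
The first line shows that $C$ is an O(2) tricritical point. The maximum of
$(1-r)(1+r)^3$ is $27/16$, at $r=1/2$. So $C$ is a global minimum precisely when
\beq
   \gamma\ge\gamma_1=\frac9{16}.
\eeq

The second candidate, $E$, is the Ising critical point. With $k=\sqrt{\rho_E}<1$, it
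has $\gamma=8k^5/3$, $b=-10k^2/3$ and $a=5k^4$. Writing $Y=\rho/k^2$,
\beq
   6\left[V(r)-V(k)\right]=\begin{cases}(r-k)^4(r^2+4kr+5k^2),&r\le1,\\
      k^6\left[Y^3-5Y^2+(15-8k)Y+5-8/k\right],&r\ge1.\end{cases}
\eeq
The first line is non-negative. The cubic in the second line is needed for
$Y>1/k^2$. On that range it decreases with $k$, since its derivative is
$-8(Y-1/k^2)$. At $k=27/32$ it factorizes as
\beq
   \left(Y-\tfrac{11}6\right)^2\left(Y-\tfrac43\right),\qquad\mbox{with}\quad
   \tfrac43<\left(\tfrac{32}{27}\right)^2<\tfrac{11}6.
\eeq
The cubic is therefore positive on its range for $k<27/32$, and negative at
$Y=11/6$ for $k>27/32$. So $E$ is a global minimum precisely when
\beq
   \gamma\le\gamma_2=\frac83\left(\frac{27}{32}\right)^5
      =\left(\frac98\right)^6\gamma_1.
\eeq

The topology follows by lowering $b$. For $\gamma<\gamma_1$ a single gap opens, at
$E$. Its upper edge reaches $\rho=1$ at some $b>-2$, and there the O(2) critical
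line terminates on the first order line. For $\gamma>\gamma_2$ a single gap opens,
at $C$. For $\gamma_1<\gamma<\gamma_2$, each of $E$ and $C$ is a unique global
minimum, so separate gaps open at the two. They must eventually merge, because
$\Phi''<0$ on all of $[\rho_E,1]$ for large enough $-b$. Since gaps only grow, they
merge once. At that value of $b$ they share an edge, where $\Phi$ has a unique
tangent. Three phases then coexist, of which exactly one has a pion condensate.

In terms of $\mu_I$, the two thresholds are
\beq
   \mu_{1,2}=\kappa^{-1/2}\left(\gamma_{1,2}\,ch^4\right)^{1/10}
      \propto m^{2/5}|\ln m|^{-1/10},\qquad
   \lim_{m\to0}\frac{\mu_2}{\mu_1}=\left(\frac98\right)^{3/5}=1.073\ldots
\label{window}\eeq
The sections at fixed $\mu_I$ are listed in Table \ref{tb.sections}.

\begin{table}[h]
\begin{tabular}{l|c|c|l}
\hline
Range & Ising point & Triple point & End of the O(2) line\\
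\hline
$|\mu_I|<\mu_1$ & yes & no & on the first order line\\
$\mu_1<|\mu_I|<\mu_2$ & yes & yes & at a tricritical point\\
$|\mu_I|>\mu_2$ & no & no & at a tricritical point\\
\hline
\end{tabular}
\caption{The $T$-$\mu_B$ sections of the phase diagram in the tricritical scaling
region, for $\kappa>0$ and any fixed $\Delta m/m$.}
\label{tb.sections}\end{table}

In the space of $T$, $\mu_B$ and $\mu_I$, the O(2) surface ends on the first order
surface for $|\mu_I|<\mu_1$. At $\mu_1$ this line of contact splits into a
tricritical line and a triple line. At $\mu_2$ the triple line and the Ising line
end together. There the two uncondensed phases become identical, while the
condensed phase, at $Y=11/6$, stays distinct. This point takes the place of the
tricritical point $A$ of \cite{gupta}.

\section{Three flavours}\label{sc.three}

A massive strange quark is a singlet under the light quark chiral group. At zero
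strange chemical potential its determinant is positive. Equations (\ref{mono}) and
(\ref{dchi}) therefore still hold, and the scaling analysis applies whenever the
transition at $m=0$ is in the O(4) class.

An electric charge chemical potential gives $\mu_u-\mu_d=\mu_Q$. Its other
components are chiral singlets, and do not generate $g$ by themselves. Hence
$g=\kappa\mu_Q^2$, and eq.\ (\ref{chi4}) gives
\beq
   \chi_4^Q\propto m^{-0.253},\qquad\chi_4^Q/\chi_4^I\to1,
\eeq
as $m\to0$ at fixed $z$. The baryon number and strangeness cumulants $\chi_4^B$ and
$\chi_4^S$ stay finite. Scaling analyses of charge fluctuations, such as
\cite{sarkar}, should therefore include the variable $\zeta$. Those restricted to
$\mu_u=\mu_d$ are unaffected.

There may be a tricritical strange quark mass at zero chemical potential, although
lattice results have put this in doubt \cite{cps}. If it exists, Section
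\ref{sc.physical} applies with $(T,m_s)$ in place of $(T,\mu_B)$. In that case the
inequality excludes $\kappa<0$, and Table \ref{tb.sections} can be tested without a
sign problem.

\section{Conclusions}

Unequal quark masses leave $I_3$ conserved, so the Gibbs phase rule does not force
pion condensation to be of first order. For light quarks we found a critical
surface, given by eq.\ (\ref{flop}) below the chiral transition and by eqs.\
(\ref{surface}) and (\ref{param}) near it. Its junction with the first order
surface is described by eq.\ (\ref{window}) and Table \ref{tb.sections}. The scaling
field which governs this surface also makes the fourth cumulants of isospin and
electric charge diverge at the chiral transition.

These results differ in status. The determinant inequality and the spin model
inequalities are exact. The power laws and the ratio $(9/8)^{3/5}$ are RG results
for $m\to0$, conditional on the assumptions of Section \ref{sc.rule}. The shape of
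the surface at finite $z$, the continuity of the transition there, and the value of
$R(0)$ rest on the $\epsilon$ expansion. We have shown $\kappa\ge0$ at $\mu_B=0$,
but $\kappa\ne0$ is an assumption, which can be tested through eq.\
(\ref{dchiscale}). Its sign at the tricritical point is open.

We have not shown that the physical quark masses lie in the asymptotic regime.
Corrections fall as $m^{0.19}$ near the O(4) line, so fits should keep the term
$t_1\mu_I^2$. Near the tricritical point they fall only logarithmically. The most
direct test is eq.\ (\ref{ratio}), which predicts the onset of pion condensation
from $\Sigma$, $\chi_V$ and $\chi_A$ at $\mu_I=0$, with no adjustable constant at
$T_c$ or well below it.

\end{document}
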